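\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\B{{\mathbb B}}
\def\Z{{\mathbb Z}}
\def\bs{\setminus}

\begin{document}
\title{A short proof of the lower bounds\\ on fluctuations for internal DLA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asselah and Gaudilli\`ere proved that, in dimension three or more, the inner
error of an internal DLA cluster of radius $n$ exceeds a constant times
$\sqrt{\log n}$ infinitely often. Their proof rests on the upper bound for the
outer error. We give a short proof from first principles: we launch twice as
many walks as needed, find a site that few of them visit, and discard half of
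the walks at random. In dimension two, the same argument gives
$\sqrt{\log n\,\log\log n}$. A separate short argument gives the same bounds
for the outer error.
\end{abstract}

\section{Introduction}
Internal diffusion limited aggregation (internal DLA) is an increasing sequence
of random subsets of $\Z^d$, where throughout $d\ge2$. Let $S_1,S_2,\dots$ be
independent simple random walks started at the origin. Set $A(0)=\emptyset$, and
\[
A(k)=A(k-1)\cup\{S_k(\tau_k)\},\quad\text{where}\quad
\tau_k=\min\{t\ge0:\ S_k(t)\notin A(k-1)\}.
\]
The $k$-th walk, run up to time $\tau_k$, is called an explorer, and it is said
to settle at $S_k(\tau_k)$. Write $\|\cdot\|$ for the euclidean norm,
$\B(x,r)=\{y\in\Z^d:\|y-x\|<r\}$, and $b(r)=|\B(0,r)|$. For an integer $n\ge1$,
the inner and outer errors $\delta_I(n)$ and $\delta_O(n)$ are given by
\[
n-\delta_I(n)=\min_{z\notin A(b(n))}\|z\|,\qquad
n+\delta_O(n)=\max_{z\in A(b(n))}\|z\|.
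\]

Lawler, Bramson and Griffeath \cite{LBG} showed that both errors are $o(n)$, and
Lawler \cite{lawler95} showed that they are subdiffusive. The best known upper
bounds are due to Asselah and Gaudilli\`ere \cite{AG1,AG2,AG4} and to Jerison,
Levine and Sheffield \cite{JLS1,JLS2}. Almost surely, both errors are
$O(\sqrt{\log n})$ when $d\ge3$, and $O(\log n)$ when $d=2$.

In \cite{AG3}, Asselah and Gaudilli\`ere then proved that the order
$\sqrt{\log n}$ is attained by the inner error when $d\ge3$. Our purpose is to
give a simpler proof of this theorem. Set
\[
\ell(n)=\sqrt{\log n}\quad\text{if } d\ge3,\qquad
\ell(n)=\sqrt{\log n\,\log\log n}\quad\text{if } d=2.
\]

\begin{theorem}\label{theo-inner}
For each $d\ge2$ there is $\alpha_d>0$ such that, for $n$ large enough,
\begin{equation}\label{main-bound}
P\big(\delta_I(k)\le\alpha_d\,\ell(k)\ \text{ for all } n\le k\le2n\big)
\le e^{-\sqrt n}.
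\end{equation}
In particular, by the Borel--Cantelli lemma,
\[
P\big(\delta_I(n)>\alpha_d\,\ell(n)\quad\text{i.o.}\big)=1.
\]
\end{theorem}

For $d\ge3$, the last display is Theorem 1.4 of \cite{AG3}. From that paper we
keep the general plan. The cluster is grown by waves of explorers, each of which
increases the radius by $2h$. A wave leaves a hole of depth $h$ with probability
at least $e^{-Ch^2}$, and there are about $n/2h$ waves to try.

The difficulty lies in the estimate for one wave. In \cite{AG3}, a Poisson
number of walks is required to avoid a vacant site until they leave a slightly
larger ball. The cost is computed from pointwise estimates on harmonic measure
and on hitting probabilities. An explorer might still leave the larger ball and
return, and this is ruled out by the upper bound of \cite{AG2} on the outer
error, which is a much harder result.

We replace all of this by two observations. First, if only $m$ explorers of a
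wave of double size visit a site, then a random half of that wave misses the
site with probability at least $3^{-m}$. This is in the spirit of the sprinkling
inequality of percolation theory \cite{ACCFR}. Second, a site with $m\le Ch^2$
can be found using only the \emph{volume} of the part of the cluster that lies
outside a ball, whatever its shape. This follows from the classical length--area
argument for networks \cite{duffin}. For $d\ge3$, the resulting proof quotes no
result on internal DLA and no random walk estimate.

Our second result is a complement, and is not used for
Theorem~\ref{theo-inner}.

\begin{proposition}\label{prop-outer}
Theorem~\ref{theo-inner} also holds with $\delta_O$ in place of $\delta_I$.
\end{proposition}

\begin{remark}
Proposition 1.2 of \cite{AG3} states that, conditionally on
$\delta_I(n)<\alpha_d\ell(n)$, the probability that
$\delta_O(k)\ge\alpha_d\ell(k)$ for some $k>n$ tends to one. By
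Proposition~\ref{prop-outer}, this probability equals one, and no condition on
the inner error is needed.
\end{remark}

\begin{remark}
When $d=2$, the true order of the errors is expected to be $\log n$
\cite{AG3,JLS2}. This is listed as open in \cite{BSY}, and we do not prove it.
\end{remark}

Section~\ref{sec-notation} contains notation, a bound on Green's function, and
the reduction to a single wave. Theorem~\ref{theo-inner} is proved in
Section~\ref{sec-inner}, and Proposition~\ref{prop-outer} in
Section~\ref{sec-outer}.

\section{Notation and prerequisites}\label{sec-notation}
The letters $c$ and $C$ denote positive constants which depend only on $d$, and
may change from line to line. Comparing lattice sites with the unit cubes
centered on them gives
\begin{equation}\label{volume}
c\,s\,r^{d-1}\le b(r+s)-b(r)\le C\,s\,r^{d-1}
\qquad\text{for } 2\sqrt d\le s\le r.
\end{equation}

For a finite set $\Lambda$ and a walk $S$, let $\Lambda\oplus S$ be $\Lambda$
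together with the first site of $S$ outside $\Lambda$. Then
\begin{equation}\label{monotone}
\Lambda\subset\Lambda'\quad\Longrightarrow\quad
\Lambda\oplus S\subset\Lambda'\oplus S.
\end{equation}
Indeed, the site at which $S$ leaves $\Lambda$ either belongs to $\Lambda'$, or
is also the site at which $S$ leaves $\Lambda'$.

For $x\in\Z^d\bs\{0\}$, let $\sigma(x)$ be the neighbor of $x$ obtained by
increasing by one the modulus of its largest coordinate in modulus (the first
one, in case of a tie). Projecting on $x/\|x\|$ shows that
\begin{equation}\label{ray}
\|\sigma(x)\|\ge\|x\|+1/\sqrt d.
\end{equation}
The modified coordinate is strictly the largest one of $\sigma(x)$ in modulus,
so $\sigma$ is injective. Its orbits therefore partition $\Z^d\bs\{0\}$ into
half-lines, which we call \emph{rays}.

\subsection{On Green's function}
For a finite set $D$, let $G_D(x,y)$ be the expected number of visits to $y$ by
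a walk from $x$ before it leaves $D$. This is nondecreasing in $D$. For
$z\in D$, the strong Markov property gives
\begin{equation}\label{hitting}
P(\text{a walk from $0$ visits $z$ before leaving $D$})
=\frac{G_D(0,z)}{G_D(z,z)}\le G_D(0,z).
\end{equation}

\begin{lemma}\label{lem-green}
Let $D$ be a finite set containing $0$, and let $r,s,a>0$. The number of sites
$z$ with $r\le\|z\|<r+s$ and $G_D(0,z)>a$ is at most
\[
\big(1+s\sqrt d\big)\sqrt{\frac{2d\,|D\bs\B(0,r)|}{a}}.
\]
\end{lemma}

\begin{proof}
Set $g=G_D(0,\cdot)$ and $f=\min(g,a)$. Both vanish outside $D$. For $x\in D$,
decomposing over the last step gives
$\sum_{y\sim x}(g(x)-g(y))=2d\,\mathbf 1_{x=0}$. Summing over the edges of
$\Z^d$, and then by parts, we get
\begin{equation}\label{energy}
\sum_{\{x,y\}}\big(f(x)-f(y)\big)^2
\le\sum_{\{x,y\}}\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)
=2d\,f(0)\le2d\,a.
\end{equation}
Let $M$ be the number of rays that contain a site $z$ as in the statement.
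Follow each of them outward from such a site until it leaves $D$. Along the way
$f$ drops from $a$ to $0$. By the Cauchy--Schwarz inequality and
\eqref{energy},
\[
Ma\le\sum_{x\in D\bs\B(0,r)}\big|f(x)-f(\sigma(x))\big|
\le\sqrt{|D\bs\B(0,r)|\cdot2d\,a}.
\]
Finally, by \eqref{ray}, a ray has at most $1+s\sqrt d$ sites with
$r\le\|z\|<r+s$.
\end{proof}

\subsection{Reduction to one wave}
Set $\psi(h)=h^2$ if $d\ge3$, and $\psi(h)=h^2/\log h$ if $d=2$.

\begin{lemma}\label{lem-waves}
Let $\delta$ be $\delta_I$ or $\delta_O$. Assume that there are $\kappa,h_0>0$
such that, for all integers $n,h$ with $h_0\le h\le\sqrt n$,
\begin{equation}\label{one-wave}
P\big(\delta(n+2h)>h\ \big|\ A(b(n))\big)\ge e^{-\kappa\psi(h)}
\quad\text{on the event }\{\delta(n)\le h\}.
\end{equation}
Then \eqref{main-bound} holds for $\delta$, with $\alpha_d=1/(3\sqrt\kappa)$.
\end{lemma}

\begin{proof}
Take $h=\lceil\alpha_d\ell(2n)\rceil$. For large $n$ we have
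$\psi(h)\le3\alpha_d^2\log n$, so that $e^{-\kappa\psi(h)}\ge n^{-1/3}$. The
event in \eqref{main-bound} implies $\delta(n+2hj)\le h$ for all integers
$0\le j\le n/2h$. By the Markov property and \eqref{one-wave}, its probability
is at most $(1-n^{-1/3})^{\lfloor n/2h\rfloor}$, which is less than
$e^{-\sqrt n}$ for large $n$.
\end{proof}

In the next two sections, we fix integers $h_0\le h\le\sqrt n$, where $h_0$ is
large and depends only on $d$, and we condition on $A:=A(b(n))$. The next wave
consists of
\[
T=b(n+2h)-b(n)\le Chn^{d-1}
\]
explorers.

\section{The inner error}\label{sec-inner}
We prove Theorem~\ref{theo-inner} by checking \eqref{one-wave} for $\delta_I$.
Assume that $\delta_I(n)\le h$, that is, $\B(0,n-h)\subset A$. The sites of
\[
Z=\B(0,n+h)\bs A
\]
satisfy $n-h\le\|z\|<n+h$, and $|Z|\ge b(n+h)-b(n)\ge chn^{d-1}$. If one of them
is still vacant after the wave, then $\delta_I(n+2h)>h$.

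\paragraph{Step 1: A wave of double size.}
Let $X_1,\dots,X_{2T}$ be new independent walks from the origin, and set
\[
D_0=A\cup\B(0,n+2h),\qquad D_k=D_{k-1}\oplus X_k,\qquad D=D_{2T}.
\]
Whatever the walks do, \eqref{volume} gives
\[
|D\bs\B(0,n-h)|\le\big(b(n)-b(n-h)\big)+\big(b(n+2h)-b(n-h)\big)+2T
\le Chn^{d-1}.
\]
Apply Lemma~\ref{lem-green} with $r=n-h$, $s=2h$ and $a=Kh/n^{d-1}$. It shows
that at most $Chn^{d-1}/\sqrt K$ sites $z\in Z$ have $G_D(0,z)>a$. We fix $K$,
depending only on $d$, so that this is at most $|Z|/4$.

\paragraph{Step 2: A site with few visitors.}
Choose $z$ uniformly in $Z$, independently of the walks, and let
\begin{align*}
V&=\{k\le2T:\ X_k\text{ visits $z$ before leaving }D_{k-1}\},\\
V'&=\{k\in V:\ G_{D_{k-1}}(0,z)\le a\}.
\end{align*}
Conditioning on $z$ and $D_{k-1}$, and using \eqref{hitting}, we get
$P(k\in V')\le a$. By Markov's inequality, $|V'|\le m:=8Ta$ with probability at
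least $3/4$. By Step 1, $G_D(0,z)\le a$ with probability at least $3/4$, and in
that case $V=V'$. Hence
\begin{equation}\label{few}
P(|V|\le m)\ge1/2.
\end{equation}
Note that $m\le Ch^2$. Also $a\le K/h$, so that $m\le T/2$ once $h_0\ge16K$.

\paragraph{Step 3: Discarding half of the walks.}
Let $I$ be a uniform subset of $\{1,\dots,2T\}$ of size $T$, independent of $z$
and of the walks. The walks $(X_k)_{k\in I}$, taken in order, are $T$
independent simple random walks. We may thus use them as the true wave, which
grows $A$ into $A(b(n+2h))$.

By \eqref{monotone} and induction, the cluster that $X_k$ finds when it is
launched, for $k\in I$, is contained in $D_{k-1}$. Since $z\in D_0$, this walk
can settle at $z$ only if $k\in V$. Thus $z$ stays vacant if
$I\cap V=\emptyset$. Given $V$, with $|V|\le m\le T/2$, this has probability
\[
\prod_{i=0}^{|V|-1}\frac{T-i}{2T-i}\ge3^{-m}.
\]
Together with \eqref{few}, this yields
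\[
P\big(\delta_I(n+2h)>h\ \big|\ A\big)\ge\tfrac12\,3^{-m}\ge e^{-Ch^2}.
\]
This is \eqref{one-wave} when $d\ge3$, and Lemma~\ref{lem-waves} completes the
proof.

\paragraph{Dimension two.}
Here we keep the denominator in \eqref{hitting}. Since $\B(z,h)\subset D_0$, it
is at least $\gamma:=G_{\B(0,h)}(0,0)\ge1$, and $\gamma=\frac2\pi\log h+O(1)$
by \cite[Theorem 1.6.6]{lawler-book}. Thus $P(k\in V')\le a/\gamma$, and Steps 2
and 3 hold with $m=8Ta/\gamma\le Ch^2/\log h$. This is again \eqref{one-wave}.
\qed

\section{The outer error}\label{sec-outer}
We prove Proposition~\ref{prop-outer} by checking \eqref{one-wave} for
$\delta_O$. As in \cite{BB} for trees, and in \cite[Section 3]{AG3}, we force
explorers to build a tentacle. The radii proportional to $1/j$ in Step 2 come
from the construction sketched for $d=2$ in \cite{AG3}. Here the explorers are
gathered by the pigeonhole principle, and their losses are bounded by counting
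sites.

We use two standard facts. The first is the abelian property of Diaconis and
Fulton \cite{DF}. Suppose that the explorers of a wave are interrupted and
restarted in any order depending on the past, each one settling when it steps on
a vacant site. Once all have settled, the cluster has the same law as if they
had been launched one after the other.

The second is that there is $p=p(d)>0$ such that, for all $y\in\Z^d$ and all
integers $r\ge1$, a walk started in $\B(y,3r)$ enters $\B(y,r)$ before leaving
$\B(y,4r)$ with probability at least $p$. For large $r$ this follows from the
invariance principle. For bounded $r$, let the walk follow a shortest path to
$y$.

Assume that $\delta_O(n)\le h$, so that $A\subset\B(0,R)$ with $R=n+h+1$. We
choose in Step 3 two integers $L$ and $J$, with $1\le L\le\min(h,J)$.

\paragraph{Step 1: Gathering explorers.}
Launch the $T$ explorers, and interrupt each one when it leaves $\B(0,R)$. At
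most $b(R+1)-b(n)$ of them settle. Hence at least
$b(n+2h)-b(R+1)\ge chn^{d-1}$ of them wait in
$\Sigma=\B(0,R+1)\bs\B(0,R)$.

Take a maximal subset of $\Sigma$ whose points are at mutual distances at least
$L$. The euclidean balls of radius $L/2$ around these points are disjoint and
lie in a shell of width $L+1$, so there are at most $C(n/L)^{d-1}$ points. The
balls of radius $L$ around them cover $\Sigma$. Thus, for some $x_1\in\Sigma$,
at least $chL^{d-1}$ unsettled explorers wait in $\B(x_1,L)$.

\paragraph{Step 2: Steering them along a ray.}
For $1\le j\le J$, set
\[
r_j=\lceil L/j\rceil,\qquad N_j=1+\sum_{i=j+1}^Jb(4r_i),
\]
and for $j\ge2$ let $x_j=\sigma^{r_j}(x_{j-1})$. Then $r_1=L$ and $r_J=1$. Also
$r_j\le2r_{j+1}$, so that $\B(x_j,r_j)\subset\B(x_{j+1},3r_{j+1})$.

Suppose that $N_j$ unsettled explorers wait in $\B(x_j,r_j)$, with $j<J$. Run
them in turn, each until it settles, or is in $\B(x_{j+1},r_{j+1})$, or leaves
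$\B(x_{j+1},4r_{j+1})$. With probability at least $p^{N_j}$, none of them leaves
the last ball. In that case at most $b(4r_{j+1})$ of them settle, and at least
$N_{j+1}$ wait in $\B(x_{j+1},r_{j+1})$.

Therefore, provided Step 1 supplies $N_1$ explorers, one of them reaches $x_J$
with probability at least $p^{N_1+\dots+N_J}$. The site $x_J$ then belongs to
the final cluster. Since $b(4r_i)\le C(1+(L/i)^d)$, we have
\[
N_1\le C(J+L^d),\qquad
\sum_{j=1}^JN_j\le C\Big(J^2+L^d\sum_{i=1}^Ji^{1-d}\Big).
\]

\paragraph{Step 3: Choice of $L$ and $J$.}
We need
\begin{equation}\label{conditions}
C(J+L^d)\le chL^{d-1}\qquad\text{and}\qquad r_2+\dots+r_J\ge2h\sqrt d.
\end{equation}
The first condition ensures that Step 1 supplies $N_1$ explorers. By
\eqref{ray}, the second gives $\|x_J\|\ge R+2h>n+3h$, so that
$\delta_O(n+2h)>h$ as soon as $x_J$ is occupied.

When $d\ge3$, take $J=\lceil3h\sqrt d\,\rceil$, and let $L$ be a large constant
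depending only on $d$. Then \eqref{conditions} holds for $h_0$ large, and
$\sum_jN_j\le Ch^2$.

When $d=2$, take $J=L=\lceil4h/\log h\rceil$. Then $L=o(h)$, and
$r_2+\dots+r_J\ge L(\log L-1)\sim4h$. So \eqref{conditions} holds for $h_0$
large, and $\sum_jN_j\le CL^2\log L\le Ch^2/\log h$.

In both cases $\delta_O(n+2h)>h$ with probability at least $p^{C\psi(h)}$. This
is \eqref{one-wave}, and Lemma~\ref{lem-waves} completes the proof.
\qed

\end{document}
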